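\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\def\pv#1{\ensuremath{\mathsf{#1}}}
\def\Om#1#2{\ensuremath{\overline{\Omega}_{#1}{\pv{#2}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\SP}{\mathrm{SP}}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Complexity and definability]{Krohn--Rhodes complexity is not
  definable in any finite implicit signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that, for every $n\ge1$ and every implicit signature
  $\sigma$ of bounded arity, the pseudovariety of finite semigroups of
  Krohn--Rhodes complexity at most $n$ cannot be defined by
  $\sigma$-identities. Hence it is neither reducible nor tame with
  respect to any finite signature. The same construction gives a
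  monoid of complexity two for which the effective lower bound of
  Henckell, Rhodes, and Steinberg equals one. Thus that bound is not
  sharp, contrary to the assertion on which the announced algorithm
  for complexity one is based.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By the theorem of Krohn and Rhodes \cite{KR65}, every finite semigroup
divides a wreath product whose factors are finite groups and finite
aperiodic semigroups. The least possible number of group factors is
its complexity \cite{KR68}, and the semigroups of complexity at
most~$n$ form a pseudovariety~$\pv C_n$. The membership problem for
these pseudovarieties has guided much of finite semigroup theory
(see~\cite{RS09}).

It was for this problem that Almeida and Steinberg \cite{AS00}
introduced reducibility and tameness. The idea is to replace the
uncountably many implicit operations by the terms of a manageable
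signature $\sigma$, preferably the signature $\kappa$ formed by
multiplication and the $(\omega-1)$-power. For the equation $x=y$,
this is possible for both kinds of factors: for groups by Ash's
theorem \cite{Ash91}, and for aperiodic semigroups by~\cite{ACZ17}.
The intended passage from the factors to their products relied on a
result of \cite{AW98} whose proof is incomplete
\cite[Chapter~3]{RS09}, so one would like to know whether the
pseudovarieties $\pv C_n$ are themselves reducible. A necessary
condition is that they be definable by $\sigma$-identities. Almeida
and Kl\'\i ma \cite{AK16} showed that this condition is in general
weaker than reducibility. For commutative semigroups and for groups,
two of their basic examples, reducibility is recovered by adding one
unary operation to the signature.

We show that, for complexity, even the weaker condition fails, and no
finite enlargement of the signature helps. If $n\ge1$ and the arities
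of the operations in $\sigma$ are bounded, then some semigroup of
complexity greater than $n$ satisfies every $\sigma$-identity valid
in~$\pv C_n$ (Theorems~\ref{t:one} and~\ref{t:all}). There is no
restriction on the number of variables in the identities. The closest
earlier result we know of is that of Rhodes and Steinberg
\cite{RS05}, that $\pv C_n$ is not finitely based.

Our examples also bear on the other main approach to the problem.
Henckell, Rhodes, and Steinberg \cite{HRS12} defined an effective
lower bound for complexity in terms of flows. Margolis, Rhodes, and
Schilling \cite{MRS21} announced that complexity one is decidable
because this lower bound is also an upper bound, and later announced
an extension to all levels~\cite{MRS24}. We exhibit a monoid of
complexity two for which the bound equals one
(Theorem~\ref{t:bound}). This contradicts the sharpness asserted
in~\cite{MRS21}. We do not prove that complexity is undecidable, nor
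do we give another algorithm for it.

The method is to express complexity one through Horn constraints on
the states of an aperiodic automaton. That decompositions give rise to
such constraints is the content of the Presentation Lemma
\cite{AHNR95,HRS12}. We show that arbitrary Horn constraints can be
produced in this way. We then write down constraints that no aperiodic
automaton satisfies, but that can be met as soon as any one word
$a_1^{m_1}\cdots a_k^{m_k}$ is excluded as a factor of the input. For
large $k$, every $\sigma$-word omits such a factor. The idea of
limiting what a signature can express by counting finite factors comes
from Almeida and Volkov~\cite{AV06}.

\section{Preliminaries}
\label{sec:prelims}

For the general theory we refer to \cite{Alm94,RS09}. We write \pv A
and \pv G for the pseudovarieties of finite aperiodic semigroups and
of finite groups, and $*$ for the semidirect product. Thus
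$\pv C_0=\pv A$ and $\pv C_{n+1}=\pv A*\pv G*\pv C_n$.

The elements of the free profinite monoid \Om AM on a finite set $A$
are called \emph{pseudowords}. A nonempty pseudoword in $r$ variables
defines an $r$-ary operation on every profinite semigroup, and
continuous homomorphisms preserve it. An \emph{implicit signature} is
a set $\sigma$ of such operations containing multiplication. It has
\emph{arity at most $r$} if all its members do, in which case $r\ge2$.
By a \emph{$\sigma$-word} over $A$ we mean a member of the
$\sigma$-subalgebra of \Om AM generated by $A\cup\{1\}$. Substituting
words, possibly empty, for the letters of a $\sigma$-word gives a
$\sigma$-word. A \emph{$\sigma$-identity} is a formal equality of two
terms in the signature $\sigma$, and a pseudovariety defined by
$\sigma$-identities is \emph{$\sigma$-equational}. Every pseudovariety
that is $\sigma$-reducible for the equation $x=y$, and in particular
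every $\sigma$-tame pseudovariety, is $\sigma$-equational
\cite[Proposition~4.2]{AS00}. This is all we need to know about
reducibility and tameness.

An \emph{automaton} over $A$ is a nonempty finite set $Q$ on which
each letter acts on the right as a partial function. It is
\emph{complete} if these functions are total. It is a
\emph{\pv V-automaton} if its transition monoid belongs to~\pv V. It
is aperiodic, that is, an \pv A-automaton, if and only if $qw^j=q$
with $j\ge1$ always implies $qw=q$.

Let $Q$ be a complete automaton over $A$ and $P$ a complete automaton
over $Q\times A$. Their \emph{cascade} is the automaton $P\times Q$
with $(p,q)a=(p\cdot(q,a),qa)$. If $P$ is a \pv V-automaton and $Q$ a
\pv W-automaton, then the cascade is a $(\pv V*\pv W)$-automaton.
Conversely, let $\varphi:A^*\to S$ be a homomorphism with
$S\in\pv C_{n+1}$. Then there are a complete $\pv C_n$-automaton $Q$,
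a finite group $G$, a function $\gamma:Q\times A\to G$, a complete
aperiodic automaton $P$ over $G\times Q\times A$, and a state
$(p_0,g_0,q_0)$ of the cascade
\begin{equation}
  \label{eq:cascade}
  (p,g,q)a=\bigl(p\cdot(g,q,a),\ g\gamma(q,a),\ qa\bigr)
\end{equation}
such that $(p_0,g_0,q_0)w$ determines $\varphi(w)$ for all $w\in A^+$.
This is the usual description of semidirect products by wreath
products.

We also use the Fundamental Lemma of Complexity
\cite[Chapter~4]{RS09}: an onto homomorphism of finite semigroups that
is injective on subgroups preserves complexity. In particular,
collapsing an aperiodic ideal does not change complexity, and neither
does adjoining constant maps to a monoid of transformations.

Finally, we say that a pseudovariety \pv V \emph{computes} a
homomorphism $\varphi:A^*\to S$ \emph{on} a language $L\subseteq A^*$
if there is a homomorphism $\psi:A^*\to T$, with $T\in\pv V$, such
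that $\psi(u)=\psi(v)$ implies $\varphi(u)=\varphi(v)$ for all
$u,v\in L$.

\section{Flows}
\label{sec:flows}

A \emph{signed automaton} is an automaton $R$ with an involution
$y\mapsto\bar y$ that has no fixed points and commutes with the
partial action of every letter. A \emph{set-partition} of $R$ is a
pair $(Y,{\sim})$, where $Y\subseteq R$ and $\sim$ is an equivalence
relation on~$Y$. It is a \emph{cross-section} if $y\sim\bar y$ never
holds. A pair of set-partitions $\bigl((Y,{\sim}),(Y',{\sim'})\bigr)$
is \emph{stable} under a word $w$ if $Yw\subseteq Y'$ and
\begin{equation}
  \label{eq:stable}
  y_1\sim y_2\iff y_1w\sim' y_2w
\end{equation}
for all $y_1,y_2\in Y$ on which $w$ is defined. If $(\ell,\ell')$ is
stable under $w$ and $(\ell',\ell'')$ under $w'$, then
$(\ell,\ell'')$ is stable under $ww'$.

A \emph{flow} on a complete automaton $Q$ assigns to each state $q$ a
cross-section $F(q)=(Y_q,{\sim_q})$, with not all $Y_q$ empty, so that
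$(F(q),F(qa))$ is stable under $a$ for every letter~$a$. The following
is one direction of the Presentation Lemma in the form given
in~\cite{HRS12}. We include a proof for our setting.

\begin{Lemma}
  \label{l:flow}
  If the transition monoid of a signed automaton $R$ belongs to
  $\pv C_{n+1}$, then $R$ has a flow on some $\pv C_n$-automaton.
\end{Lemma}

\begin{proof}
  Take a cascade \eqref{eq:cascade} for the transition homomorphism
  of~$R$, and fix $y_0\in R$. Consider the directed graph on
  $R\times Q$ with an edge $(y,q)\to(ya,qa)$, labeled $(q,a)$,
  whenever $ya$ is defined. Let $Z$ be a strongly connected component
  that is accessible from $(y_0,q_0)$ and that no edge leaves. A path
  in $Z$, in which edges may be traversed in either direction, has a
  label in the free group on $Q\times A$.

  Put $Y_q=\{y:(y,q)\in Z\}$, and let $y\sim_qy'$ if some such path
  from $(y,q)$ to $(y',q)$ has label~$1$. This is an equivalence
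  relation, and $Y_qa\subseteq Y_{qa}$. If $ya$ and $y'a$ are defined,
  then the edges from $(y,q)$ and $(y',q)$ to $(ya,qa)$ and $(y'a,qa)$
  have the same label. Conjugating by it gives \eqref{eq:stable}.

  It remains to exclude $y\sim_q\bar y$. A path witnessing this
  relation has value $1$ in $G$ under~$\gamma$. If it traverses an
  edge $e$ backwards, choose a directed path $e'$ in $Z$ from the end
  of $e$ to its beginning, and replace that step by $e'(ee')^{|G|-1}$.
  The value in $G$ does not change. We thus obtain a word $w$ such
  that $yw=\bar y$ and $w$ fixes every pair $(g,q)$ with $g\in G$. Let
  $w_0$ lead from $(y_0,q_0)$ to $(y,q)$. Since $P$ is aperiodic, the
  sequence $(p_0,g_0,q_0)w_0w^j$ is eventually constant. But
  $y_0w_0w^j$ alternates between $y$ and $\bar y$, a contradiction.
\end{proof}

\section{Horn systems}
\label{sec:horn}

A \emph{Horn system} $\Hs$ over an alphabet $X$ consists of a nonempty
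finite set $\Gamma$ of \emph{atoms} and, for each $x\in X$, a finite
set of \emph{clauses} in the variables $\alpha$ and $\alpha'$, where
$\alpha\in\Gamma$. A clause is an implication whose premise is a
possibly empty conjunction of variables and whose conclusion is a
variable or the constant false. A \emph{model} of $\Hs$ is a complete
automaton $Q$ over $X$, together with a set of atoms that \emph{hold}
at each state, subject to the following condition. For all $q\in Q$
and $x\in X$, the clauses of $x$ are true when $\alpha$ is read as
``$\alpha$ holds at $q$'' and $\alpha'$ as ``$\alpha$ holds at $qx$''.

A \emph{pattern} is a subset $\pi$ of $\Delta=\Gamma\times(X\cup\{1\})$
such that, for every $x\in X$, the clauses of $x$ are true when
$\alpha$ is read as $(\alpha,1)\in\pi$ and $\alpha'$ as
$(\alpha,x)\in\pi$. Because of the form of the clauses, the
intersection of a nonempty family of patterns is a pattern. Each state
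$q$ of a model has the pattern
$\pi(q)=\{(\alpha,x)\in\Delta:\alpha\text{ holds at }qx\}$.

We associate a signed automaton with~$\Hs$. Choose distinct odd primes
$p$, $p'$, and $p_\pi$, one for each pattern $\pi$, with
$p'\ge|\Gamma|$. The set of states is the cyclic group
\[
  R=\Z/4\times\Z/p\times\Z/p'\times\prod_\pi\Z/p_\pi .
\]
Let $e$, $t$, and $e_\pi$ generate the factors $\Z/4$, $\Z/p$, and
$\Z/p_\pi$, respectively, and let $\zeta$ generate~$R$. Choose distinct
elements $h_\alpha$, for $\alpha\in\Gamma$, in the factor $\Z/p'$. Put
$\bar y=y+2e$ and
\[
  g_\delta=t+\sum_{\pi\not\ni\delta}e_\pi\quad(\delta\in\Delta),
  \qquad
  g_\bot=t+\sum_\pi e_\pi .
\]
The alphabet $A$ consists of $X$ and new letters $z$, $f$, $d$, and
$r_{y,y'}$ for $y,y'\in R$. They act by the following rules, extended
so as to commute with the involution, and are undefined elsewhere:
\begin{align*}
  x&:\ h_\alpha\mapsto h_\alpha,\quad
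       h_\alpha+g_{(\alpha,x)}\mapsto h_\alpha+g_{(\alpha,1)}
       &&(x\in X,\ \alpha\in\Gamma),\\
  z&:\ y\mapsto y+\zeta &&(y\in R),\\
  f&:\ 0\mapsto0,\quad g_\bot\mapsto e,\\
  d&:\ 0\mapsto0,\quad t\mapsto0,\\
  r_{y,y'}&:\ y\mapsto y'.
\end{align*}
All letters other than $d$ act injectively. Let $S(\Hs)$ be the
transition monoid and $\varphi:A^*\to S(\Hs)$ the transition
homomorphism. For any alphabet containing $X$, we denote by $\eta$ the
homomorphism onto $X^*$ that erases the letters outside~$X$.

\begin{Prop}
  \label{p:model}
  If $S(\Hs)\in\pv C_1$, then $\Hs$ has an aperiodic model.
\end{Prop}

\begin{proof}
  By Lemma~\ref{l:flow}, there is a flow on an aperiodic
  automaton~$Q$. Choose $N$ so that $z^N$ and $z^{N+1}$ act equally
  on~$Q$, and put
  \[
    Q_0=\{q\in Q: qz=q,\ Y_q\ne\emptyset\}.
  \]
  This set contains $qz^N$ whenever $Y_q\ne\emptyset$, so it is
  nonempty. For $q\in Q_0$, stability under $z$ shows that $Y_q=R$ and
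  that $\sim_q$ is invariant under translations. Hence its classes are
  the cosets of a subgroup $K_q$, and $2e\notin K_q$. Note that
  $qaz^N\in Q_0$ for every letter $a$.

  From $0d=td$ we get $t\in K_q$. Moreover $g_\bot\notin K_q$: otherwise
  stability under $fz^N$ would give $e\in K_{qfz^N}$, whence
  $2e\in K_{qfz^N}$. As the factors of $R$ have coprime orders, $K_q$
  is the product of its intersections with them. It follows that some
  $e_\pi$ lies outside $K_q$ and that
  \[
    \pi_q:=\{\delta\in\Delta: g_\delta\in K_q\}
    =\bigcap\{\pi: e_\pi\notin K_q\}.
  \]
  Thus $\pi_q$ is a pattern.

  Let $x\in X$ act on $Q_0$ by $q\circ x=qxz^N$. The resulting
  automaton is aperiodic because $Q$ is. Applying \eqref{eq:stable} to
  the word $xz^N$ and the points $h_\alpha$ and
  $h_\alpha+g_{(\alpha,x)}$, we obtain
  \[
    (\alpha,x)\in\pi_q\iff(\alpha,1)\in\pi_{q\circ x}.
  \]
  Therefore $Q_0$ is a model if we let $\alpha$ hold at $q$ exactly
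  when $(\alpha,1)\in\pi_q$.
\end{proof}

For the opposite direction, let $K_\pi$ be the subgroup of $R$
generated by $t$ and all $e_{\pi'}$ with $\pi'\ne\pi$. Let $\ell_\pi$
be the partition of the whole of $R$ into the cosets of~$K_\pi$. It is
a cross-section, and $g_\delta\in K_\pi$ if and only if
$\delta\in\pi$. We regard automata over $X$ as automata over $A$ by
letting the other letters act as the identity.

\begin{Lemma}
  \label{l:model-flow}
  For every model $Q$ of $\Hs$, the assignment $F(q)=\ell_{\pi(q)}$ is
  a flow on~$Q$.
\end{Lemma}

\begin{proof}
  Stability under $z$ is clear. Points of $R$ that differ in the
  component $\Z/4$ or $\Z/p'$ are never congruent modulo a
  subgroup~$K_\pi$. Hence, for $x\in X$, condition \eqref{eq:stable}
  reduces to
  \[
    g_{(\alpha,x)}\in K_{\pi(q)}\iff g_{(\alpha,1)}\in K_{\pi(qx)},
  \]
  and both sides say that $\alpha$ holds at~$qx$. For $f$ and
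  $r_{y,y'}$, the points of the domain are pairwise incongruent, and
  so are those of the image; here we use $g_\bot\notin K_{\pi(q)}$.
  Finally, the domain of $d$ splits into the classes $\{0,t\}$ and
  $\{\bar0,\bar t\}$, which go to the incongruent points $0$
  and~$\bar0$.
\end{proof}

Call the sets $\{y,\bar y\}$ \emph{positions}, and let $B$ be the
automaton that $R$ induces on them. Each letter acts on $B$ either
injectively or as a \emph{partial constant}, that is, with at most one
value.

\begin{Lemma}
  \label{l:positions}
  If every letter acts on an automaton $B$ injectively or as a partial
  constant, then $B$ is an $(\pv A*\pv G)$-automaton.
\end{Lemma}

\begin{proof}
  Let $G$ be the symmetric group on $B$. Extend each injective letter
  $a$ to a permutation $\gamma_a$, and put $\gamma_a=1$ for the other
  letters. Write $\tau_a$ for the partial function defined by $a$, and
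  let $a$ act on $B\times G$ by
  \[
    (b,g)a=(bg\tau_a\gamma_a^{-1}g^{-1},\ g\gamma_a).
  \]
  The map $(b,g)\mapsto bg$ onto $B$ commutes with the partial
  actions. Each function $g\tau_a\gamma_a^{-1}g^{-1}$ is a partial
  identity or a partial constant, and such functions form an aperiodic
  monoid. After adding a sink to $B$, we have therefore obtained it as
  a quotient of the cascade of an aperiodic automaton with a group
  automaton.
\end{proof}

Put $\pv W=(\pv A*\pv G)\vee(\pv G*\pv A)$, so that
$\pv W\subseteq\pv C_1$.

\begin{Prop}
  \label{p:compute}
  Let $q$ be a state of a model $Q$ of $\Hs$, and let $Q'$ be an
  aperiodic automaton obtained from $Q$ by deleting edges. Then \pv W
  computes $\varphi$ on the set of all $w\in A^*$ such that $q\eta(w)$
  is defined in~$Q'$.
\end{Prop}

\begin{proof}
  Let $D$ be the disjoint union of the sets $R/K_\pi$. By
  Lemma~\ref{l:model-flow}, each edge $q_1\to q_1a$, with $a\in A$,
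  induces a partial injection from $R/K_{\pi(q_1)}$ to
  $R/K_{\pi(q_1a)}$. Extend it to a permutation of~$D$. These
  permutations define a cascade over $Q'$, completed with a sink, and
  it is a $(\pv G*\pv A)$-automaton.

  Let $w$ be as in the statement and $y\in R$. The action of $w$ on
  $B$ tells whether $yw$ is defined and, if so, gives its position.
  The action of $w$ on the state $(y+K_{\pi(q)},q)$ of the cascade
  then gives the class of $yw$ in $F(qw)$. A class contains at most
  one point of each position. Hence the two actions determine
  $\varphi(w)$, and Lemma~\ref{l:positions} completes the proof.
\end{proof}

Taking $Q'=Q$, we obtain the following characterization.

\begin{Cor}
  \label{c:horn}
  The monoid $S(\Hs)$ has complexity at most one if and only if $\Hs$
  has an aperiodic model.\qed
\end{Cor}

\section{Complexity one}
\label{sec:one}

Fix $k\ge2$, and let $X_0=\{a_1,\dots,a_k\}$ and $X=X_0\cup\{s,\#\}$.
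The Horn system $\Hs_k$ has atoms $H_1,\dots,H_{k+1}$ and
$P_{i,\varepsilon}$, where $0\le i\le k$ and $\varepsilon\in\Z/2$. Its
clauses are the following, for $1\le i\le k$ and
$\varepsilon\in\Z/2$.
\begin{enumerate}
\item[(a)] For $s$: \quad $P'_{0,0}$; \quad
  $H_1'\Rightarrow\text{false}$.
\item[(b)] For $\#$: \quad
  $P_{0,\varepsilon}\Rightarrow P'_{0,\varepsilon+1}$; \quad
  $P_{0,0}\wedge P_{0,1}\Rightarrow H_1$; \quad
  $H_1'\Rightarrow H_{k+1}$.
\item[(c)] For $a_i$: \quad
  $P_{0,\varepsilon}\Rightarrow P'_{0,\varepsilon}$; \quad
  $H_1'\Rightarrow H_1$; \quad $H'_{k+1}\Rightarrow H_{k+1}$.
\item[(d)] For $a_i$: \quad
  $P_{i,\varepsilon}\Rightarrow P'_{i,\varepsilon+1}$. \quad For every
  other letter: \quad $P'_{i,0}$.
\item[(e)] For $a_i$: \quad $H_{i+1}\wedge H_i'\Rightarrow H_i$; \quad
  $H_{i+1}\wedge P_{i,0}\wedge P_{i,1}\Rightarrow H_i$.
\end{enumerate}
The atoms $P_{i,\varepsilon}$ record possible parities, and both
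parities appear once the automaton has stopped counting. The clauses
(e) use this to detect that $H_{k+1}$ holds along all the words of
$a_1^*\cdots a_k^*$.

\begin{Lemma}
  \label{l:no-model}
  The system $\Hs_k$ has no aperiodic model.
\end{Lemma}

\begin{proof}
  Suppose that $Q$ is one, and choose $N$ so that $w^N$ and $w^{N+1}$
  act equally for every word~$w$. Let $q_0$ be a state in the image
  of~$s$, and discard the states not accessible from~$q_0$. By
  (a)--(d), at every state and for every $i\ge0$, at least one of
  $P_{i,0}$ and $P_{i,1}$ holds. Call a state \emph{cold} if $H_1$
  fails at it. By (a), $q_0$ is cold. By (c), letters of $X_0$ preserve
  both coldness and the failure of $H_{k+1}$.

  We claim that, if $q$ is cold, then $H_{k+1}$ fails somewhere in
  $qX_0^*$. It suffices to show that, if $H_{i+1}$ holds throughout
  $qX_0^*$, then so does~$H_i$. Let $q'\in qX_0^*$. The state
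  $q'a_i^N$ is fixed by $a_i$, so both $P_{i,0}$ and $P_{i,1}$ hold
  there by~(d). The second clause of (e) gives $H_i$ at $q'a_i^N$, and
  $N$ applications of the first give $H_i$ at~$q'$. This proves the
  claim.

  Let $q_1,\dots,q_j$ be all the cold states. By the claim, we may
  choose $w_1,\dots,w_j\in X_0^*$ in succession so that $H_{k+1}$
  fails at $q_iw_1\cdots w_i$ for each~$i$. Put $w=w_1\cdots w_j$. For
  every cold state $q$, the atom $H_{k+1}$ fails at $qw$, so $qw\#$ is
  cold by the last clause of~(b). Hence $q_0(w\#)^N$ is cold. But this
  state is fixed by $w\#$, so both $P_{0,0}$ and $P_{0,1}$ hold at it
  by (b) and~(c). Then $H_1$ holds at it by (b), a contradiction.
\end{proof}

For a tuple $m=(m_1,\dots,m_k)$ of positive integers, let
$w_m=a_1^{m_1}\cdots a_k^{m_k}$. The set $\Pi$ in the next lemma will
only be needed in Section~\ref{sec:bound}.

\begin{Lemma}
  \label{l:models}
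  There is a nonempty set $\Pi$ of patterns of $\Hs_k$ with the
  following property. For every $\pi\in\Pi$ and every tuple $m$, there
  are
  \begin{enumerate}
  \item a model $Q$ all of whose states have their patterns in $\Pi$,
  \item a state $q\in Q$ with $\pi(q)=\pi$, and
  \item an aperiodic automaton $Q'$, obtained from $Q$ by deleting
    edges, in which $qw$ is defined for every $w\in X^*$ that does not
    have $w_m$ as a factor.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We first construct a model $Q_m$. Its states are a symbol $\top$ and
  the triples $(c,\varepsilon,v)$ with $c\in\{0,1\}$,
  $\varepsilon\in\Z/2$, $v\in X_0^*$, and $|v|\le|w_m|$, except for the
  triples $(1,\varepsilon,w_m)$. Denote the empty word by~$\lambda$.
  The letter $s$ sends every state to $(1,0,\lambda)$, and the other
  letters fix~$\top$. Further,
  \[
    (0,\varepsilon,v)\#=(1,\varepsilon+1,\lambda),\qquad
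    (1,\varepsilon,v)\#=\top,\qquad
    (c,\varepsilon,v)a_i=(c',\varepsilon,v').
  \]
  Here $v'$ is the longest suffix of $va_i$ of length at most $|w_m|$,
  while $c'=0$ if $v'=w_m$ and $c'=c$ otherwise.

  All atoms hold at~$\top$. The atoms that hold at $(c,\varepsilon,v)$
  are the following, where $1\le i\le k$:
  \begin{itemize}
  \item $P_{0,\varepsilon}$;
  \item $P_{i,\,j\bmod2}$ if $j<m_i$, and both $P_{i,0}$ and $P_{i,1}$
    if $j\ge m_i$, where $a_i^j$ is the longest power of $a_i$ that is
    a suffix of~$v$;
  \item $H_{k+1}$, if $c=1$;
  \item $H_i$, if $c=1$ and $v$ has no suffix of the form
    \begin{equation}
      \label{eq:suffix}
      a_1^{m_1}\cdots a_{i-1}^{m_{i-1}}a_i^j\qquad(0\le j\le m_i).
    \end{equation}
  \end{itemize}
  For $i=1$ and $j=0$ the word \eqref{eq:suffix} is empty, so $H_1$
  holds only at~$\top$. The clauses (a)--(d) now follow directly from
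  the definitions.

  To check (e), suppose that $H_{i+1}$ holds and $H_i$ fails at some
  state. The state is then $(1,\varepsilon,v)$, where $v$ has a suffix
  \eqref{eq:suffix}. No such suffix has $j=m_i$, since that would
  falsify $H_{i+1}$ if $i<k$ and give $v=w_m$ if $i=k$. Thus $j<m_i$.
  After reading $a_i$ we have the suffix \eqref{eq:suffix} with
  exponent $j+1$, so $H_i'$ is false. Moreover, $a_i^{m_i}$ is not a
  suffix of~$v$: for $i=1$ we have just excluded this, and for $i>1$
  the suffix $a_i^j$ is preceded by~$a_{i-1}$. Hence
  $P_{i,0}\wedge P_{i,1}$ is also false, and $Q_m$ is a model.

  Let $\Pi$ be the set of patterns of states of all these models.
  Suppose that $\pi$ is the pattern of $q\in Q_l$, and let $m$ be
  given. Form $Q$ from the disjoint union of $Q_l$ and $Q_m$ by
  redirecting each edge of $Q_l$ labeled $s$ or $\#$ to the state of
  $Q_m$ with the same name as its old target. These targets are $\top$
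  and $(1,\varepsilon,\lambda)$, and the atoms that hold at them do
  not depend on the tuple. So no pattern changes, and (1) and (2)
  hold.

  Obtain $Q'$ by deleting the edges that enter the states
  $(0,\varepsilon,w_m)$ of~$Q_m$. A path from $q$ can use such an edge
  only if its label has the factor~$w_m$. To see that $Q'$ is
  aperiodic, suppose that $q'w^j=q'$ in $Q'$, with $w$ nonempty and
  $j\ge1$. We may assume that $q'$ is a triple or that $w$
  contains~$s$, since otherwise $w$ fixes~$q'$.

  If $w\in X_0^+$, then along the sequence $q'w^i$ the first component
  does not increase, the second is constant, and the third is
  eventually constant. Being periodic, the sequence is constant. If
  $w\notin X_0^+$, then the cycle lies in~$Q_m$. If $w$ contains $s$,
  it acts as a partial constant, so $q'w=q'w^j=q'$. Finally, if $w$
  contains $\#$ but not $s$, then $w^2$ sends every state of $Q_m$ in
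  its domain to $\top$, because no remaining edge of $Q_m$ decreases
  the first component. In this case $q'$ cannot be a triple.
\end{proof}

For an alphabet $A\supseteq X$, let $L_m(A)$ be the regular language
of all $w\in A^*$ such that $w_m$ is not a factor of $\eta(w)$.
Propositions~\ref{p:model} and~\ref{p:compute}, together with the last
two lemmas, give the following.

\begin{Prop}
  \label{p:example}
  The monoid $S(\Hs_k)$ does not belong to $\pv C_1$, but \pv W
  computes $\varphi:A^*\to S(\Hs_k)$ on $L_m(A)$ for every tuple~$m$.
  \qed
\end{Prop}

A word $u$ is a \emph{factor} of a pseudoword $w$ over $X$ if $w$
belongs to the closure of $X^*uX^*$, which is a clopen set. Finite
prefixes and suffixes are defined in the same way.

\begin{Lemma}
  \label{l:factors}
  Let $\sigma$ have arity at most $r$, and let $k\ge r+3$. For every
  finite set of $\sigma$-words over $X$, there is a tuple $m$ such
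  that $w_m$ is a factor of none of them.
\end{Lemma}

\begin{proof}
  Let $c_N(w)$ be the number of commutative images of factors of $w$
  of length at most~$N$. We show by induction on terms that
  $c_N(w)=O(N^{r+2})$ for every $\sigma$-word~$w$. This suffices,
  since the $N^k$ words $w_m$ with all $m_i\le N$ have distinct
  commutative images and length at most~$kN$.

  The bound is clear for letters and for the empty word. Let $w$ be
  the value of an operation of $\sigma$ at $u_1,\dots,u_j$, where
  $j\le r$. Then $w$ is a limit of finite products of the $u_i$, so
  it has the same factors of length at most $N$ as one of these
  products. We may replace each $u_i$ that is not a word by a word of
  length greater than $N$ with the same prefixes, suffixes, and
  factors of length at most~$N$. Consequently, a factor of $w$ of
  length at most $N$ is either a factor of some $u_i$, or has the form
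  $v_1v_2v_3$, where $v_1$ is a suffix of some $u_i$, the word $v_3$
  is a prefix of some $u_i$, and $v_2$ is a product of at most $N$ of
  those $u_i$ that are nonempty words. There are at most $r(N+1)$
  choices for each of $v_1$ and $v_3$, and at most $(N+1)^r$
  commutative images of~$v_2$. Therefore
  \[
    c_N(w)\le\sum_{i=1}^jc_N(u_i)+r^2(N+1)^{r+2}.\qedhere
  \]
\end{proof}

\begin{Lemma}
  \label{l:identities}
  Let $\sigma$ have arity at most $r$, and let $k\ge r+3$. Let
  $\varphi:A^*\to S$ be a homomorphism onto a finite monoid, where
  $A\supseteq X$. If a pseudovariety \pv V computes $\varphi$ on
  $L_m(A)$ for every $m$, then $S$ satisfies all $\sigma$-identities
  valid in~\pv V.
\end{Lemma}

\begin{proof}
  Take such an identity and an evaluation of its variables in~$S$.
  Lifting the evaluation to $A^*$ gives $\sigma$-words $u$ and $v$
  over $A$ with the same image under every continuous homomorphism to
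  a member of~\pv V. We must show that $\varphi(u)=\varphi(v)$, where
  homomorphisms are extended by continuity.

  By Lemma~\ref{l:factors}, some $w_m$ is a factor of neither
  $\eta(u)$ nor $\eta(v)$. Thus $u$ and $v$ lie in the closure of
  $L_m(A)$. Let $\psi:A^*\to T$ witness that \pv V computes $\varphi$
  on this language. Choose $u_0,v_0\in L_m(A)$ with the same images as
  $u$ and $v$, respectively, under both $\varphi$ and~$\psi$. Then
  $\psi(u_0)=\psi(v_0)$, and so $\varphi(u_0)=\varphi(v_0)$.
\end{proof}

\begin{Thm}
  \label{t:one}
  Let $\sigma$ be an implicit signature of bounded arity. No
  pseudovariety in the interval
  $[(\pv A*\pv G)\vee(\pv G*\pv A),\ \pv C_1]$ is $\sigma$-equational.
\end{Thm}

\begin{proof}
  Let $\sigma$ have arity at most $r$. By Proposition~\ref{p:example}
  and Lemma~\ref{l:identities}, the monoid $S(\Hs_{r+3})$ satisfies
  every $\sigma$-identity valid in \pv W and lies outside~$\pv C_1$.
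\end{proof}

\section{Higher complexity}
\label{sec:higher}

Each further level is reached by adding a sign that can only be
followed by an automaton which knows the exact value of the input in
the previous monoid.

\begin{Lemma}
  \label{l:lift}
  Let $\varphi:A^*\to S$ be a homomorphism onto a finite monoid, where
  $A\supseteq X$. Suppose that $S\notin\pv C_n$ and that $\pv C_n$
  computes $\varphi$ on every $L_m(A)$. Then there is a homomorphism
  $\varphi':(A')^*\to S'$ onto a finite monoid, with $A'\supseteq A$,
  such that $S'\notin\pv C_{n+1}$ and $\pv C_{n+1}$ computes
  $\varphi'$ on every $L_m(A')$.
\end{Lemma}

\begin{proof}
  Obtain $A'$ from $A$ by adding a letter for each function
  $\theta:S\to\{\pm1\}$. Let $\varphi':(A')^*\to S'$ be the transition
  homomorphism of the signed automaton $\{\pm1\}\times S$ given by
  \[
    (\varepsilon,x)a=(\varepsilon,x\varphi(a))\quad(a\in A),\qquad
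    (\varepsilon,x)\theta=(\varepsilon\theta(x),1),
  \]
  in which the involution changes the sign.

  Suppose that $S'\in\pv C_{n+1}$. By Lemma~\ref{l:flow}, there is a
  flow on a $\pv C_n$-automaton~$Q$. Assume that some $Y_q$ contains
  points $y$ and $y'$ with different second components. There are
  letters $\theta$ and $\theta'$ such that $y\theta=y'\theta$ and
  $y\theta'=\overline{y'\theta'}$. The first gives $y\sim_qy'$, and
  the second then shows that $F(q\theta')$ is not a cross-section. So
  all the points of any one $Y_q$ have the same second component. By
  applying a letter $\theta$, we find a state $q$ such that $Y_q$
  contains a point $(\varepsilon,1)$. For $w\in A^*$ we then have
  $(\varepsilon,\varphi(w))\in Y_{qw}$, so $qw$ determines
  $\varphi(w)$. Thus $S$ divides the transition monoid of $Q$,
  contrary to $S\notin\pv C_n$.

  Now let $\psi:A^*\to T$ witness that $\pv C_n$ computes $\varphi$ on
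  $L_m(A)$, and choose a function $\nu:T\to S$ such that
  $\nu(\psi(w))=\varphi(w)$ on that language. Consider the automaton
  $\{\pm1\}\times S\times T$ given by
  \[
    (\varepsilon,x,y)a=(\varepsilon,x,y\psi(a)),\qquad
    (\varepsilon,x,y)\theta=\bigl(\varepsilon\theta(x\nu(y)),1,1\bigr).
  \]
  Its last two components form a $\pv C_n$-automaton, since the new
  letters act on them as constants. The whole is a cascade of a group
  automaton with this one, so its transition monoid belongs to
  $\pv G*\pv C_n\subseteq\pv C_{n+1}$. If $w\in L_m(A')$, then every
  factor of $w$ in $A^*$ belongs to $L_m(A)$. Hence, by induction on
  the length of~$w$,
  \[
    (\varepsilon,x,1)w=(\varepsilon',x',y')
    \quad\text{implies}\quad
    (\varepsilon,x)w=(\varepsilon',x'\nu(y')).
  \]
  So the action of $w$ on the cascade determines $\varphi'(w)$.
\end{proof}

\begin{Thm}
  \label{t:all}
  For every $n\ge1$ and every implicit signature $\sigma$ of bounded
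  arity, the pseudovariety $\pv C_n$ is not $\sigma$-equational.
  Consequently, it is neither $\sigma$-reducible for the equation
  $x=y$ nor $\sigma$-tame.
\end{Thm}

\begin{proof}
  Let $\sigma$ have arity at most $r$, and put $k=r+3$. Start from
  Proposition~\ref{p:example} and apply Lemma~\ref{l:lift} $n-1$
  times. The resulting monoid lies outside $\pv C_n$, and by
  Lemma~\ref{l:identities} it satisfies every $\sigma$-identity valid
  in~$\pv C_n$.
\end{proof}

The theorem covers all finite signatures, and also uncountable ones
such as that of all binary implicit operations. The restriction
$n\ge1$ is necessary, since $\pv C_0$ is defined by
$x^{\omega+1}=x^\omega$.

\section{The lower bound of Henckell, Rhodes, and Steinberg}
\label{sec:bound}

The bound of \cite{HRS12} is stated for \emph{group mapping} monoids,
those that act faithfully on both sides of a $0$-minimal regular ideal
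containing a nontrivial group. The monoid $S=S(\Hs)$ is of this kind.
Indeed, let $I$ be the ideal of all its elements whose image lies in a
single position. It contains the empty map and the maps $r_{y,y'}$. For
nonzero $u,v\in I$, we have $v=vrur'$ for two suitable maps $r,r'$ of
the latter form, so $I$ is $0$-minimal and regular. Its nonzero maximal
subgroups have order two. Multiplication by the $r_{y,y'}$, on either
side, distinguishes the elements of~$S$. The $\mathcal R$-class
$\{r_{0,y}:y\in R\}$, with its partial right action of $S$, is our
automaton $R$, and its $\mathcal H$-classes are the positions.

We recall the part of the bound that tests for complexity at least
two. Let $\SP$ be the lattice of set-partitions of $R$, in which
$(Y,{\sim})\le(Y',{\sim'})$ means that $Y\subseteq Y'$ and
${\sim}\subseteq{\sim'}$. The operators of \cite{HRS12} are closure
operators on $\SP\times\SP$. As is done there, we identify them with
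their sets of closed pairs and multiply them as binary relations. For
a binary relation $\rho$ on a finite set, let $\rho^\omega$ be its
idempotent power, and put
\begin{gather*}
  \overleftarrow{\rho}
  =\{(\ell,\ell):(\ell,\ell')\in\rho\text{ for some }\ell'\},\\
  \rho^*=\{(\ell,\ell):(\ell,\ell)\in\rho\},\qquad
  \rho^{\omega+*}=\rho^\omega\rho^*.
\end{gather*}
For a word $w$, let $\rho_w$ be the set of pairs that are stable
under~$w$. The \emph{flow monoid} $\mathcal M$ is the smallest monoid
of relations on $\SP$ that contains all the $\rho_w$ and is closed
under the back-flow operation $\rho\mapsto\overleftarrow{\rho}$ and
the loop operation $\rho\mapsto\rho^{\omega+*}$. For $\ell\in\SP$ and
$\rho\in\mathcal M$, there is a least pair $(\ell_1,\ell_2)\in\rho$
with $\ell\le\ell_1$, and $\ell_2$ is the \emph{forward flow} of
$\ell$ along~$\rho$. Let $\mathrm{St}(S)$ be the smallest subset of
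$\SP$ that contains the set-partitions with exactly one point, and is
closed under forward flow along $\mathcal M$ and under passing to
smaller elements. The test certifies complexity at least two when some
member of $\mathrm{St}(S)$ is not a cross-section.

In \cite{HRS12}, only the $\rho_w$ with $w$ a generator are taken, and
forward flow is used only along relations multiplied on both sides by
the \emph{vacuum}, the product of all back-flows. The vacuum belongs
to~$\mathcal M$, so these conventions can only make $\mathrm{St}(S)$
smaller, whichever generating set is chosen.

\begin{Thm}
  \label{t:bound}
  The group mapping monoid $S=S(\Hs_5)$ has complexity two, and all
  its proper quotients have complexity at most one. Nevertheless,
  every member of $\mathrm{St}(S)$ is a cross-section. Hence the lower
  bound of Henckell, Rhodes, and Steinberg is not sharp.
\end{Thm}

\begin{proof}
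  By Proposition~\ref{p:example}, $S\notin\pv C_1$. After sinks are
  added, $R$ is a quotient of a cascade of a two-element group with
  the automaton of positions. Hence
  $S\in\pv G*\pv A*\pv G\subseteq\pv C_2$ by Lemma~\ref{l:positions}.

  A nontrivial congruence on $S$ relates some $u$ and $v$ such that,
  for some $y\in R$, the point $yu$ is defined and $yv$ is undefined or
  different from it. Multiplying by $r_{0,y}$ on the left and by
  $r_{yu,0}$ on the right, we see that it relates $r_{0,0}$ to
  $r_{0,\bar0}$ or to zero. So the image of $I$ in a proper quotient
  is an aperiodic ideal. Collapsing it leaves a quotient of $S/I$,
  and $S/I$ is a quotient of the monoid generated by the injective
  letters. By Lemma~\ref{l:positions} and the Fundamental Lemma, every
  proper quotient of $S$ lies in~$\pv C_1$.

  Let $\Pi$ be given by Lemma~\ref{l:models}, and put
  $\Sigma=\{\ell_\pi:\pi\in\Pi\}$. Consider terms $\tau$ built from
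  the letters of $A$ and the empty word by products and
  $\omega$-powers. Define relations $[\tau]$ on $\Sigma$ by letting
  $[1]$ be the identity and
  \[
    [a]=\rho_a\cap(\Sigma\times\Sigma),\qquad
    [\tau\tau']=[\tau][\tau'],\qquad
    [\tau^\omega]=[\tau]^{\omega+*}.
  \]

  We claim that every $[\tau]$ has domain~$\Sigma$. Let $\pi\in\Pi$,
  and let $\tau_N$ be the word obtained from $\tau$ by replacing each
  $\omega$ by~$N$. As $N$ runs through the factorials, $\eta(\tau_N)$
  converges to a $\sigma$-word, where $\sigma$ consists of
  multiplication and the $\omega$-power. By Lemma~\ref{l:factors} with
  $r=2$ and $k=5$, there is a tuple $m$ such that $\tau_N\in L_m(A)$
  for all large factorials~$N$. Take $Q$, $q$, and $Q'$ as in
  Lemma~\ref{l:models} for $\pi$ and $m$, and let $F:Q\to\Sigma$ be
  the flow of Lemma~\ref{l:model-flow}. Fix a factorial $N$ so large
  that $q\tau_N$ is defined in $Q'$, that $w^N$ and $w^{N+1}$ act
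  equally on $Q'$ for all words $w$, and that the $N$th power of every
  relation on $\Sigma$ is idempotent.

  We show by induction on a term $\mu$ that
  \[
    \bigl(F(q_1),F(q_1\mu_N)\bigr)\in[\mu]
    \quad\text{whenever $q_1\mu_N$ is defined in $Q'$.}
  \]
  For letters this is the flow condition, and the empty word and
  products are immediate. For $\mu=\xi^\omega$, put
  $q_2=q_1(\xi_N)^N$. The induction hypothesis gives
  $(F(q_1),F(q_2))\in[\xi]^N=[\xi]^\omega$. Since $q_2\xi_N=q_2$ in
  $Q'$, it also gives $(F(q_2),F(q_2))\in[\xi]$. This completes the
  induction. Taking $\mu=\tau$ and $q_1=q$ proves the claim, because
  $F(q)=\ell_\pi$.

  Next, every $\rho\in\mathcal M$ contains some~$[\tau]$. This holds
  for the identity and for $\rho_w\supseteq[w]$. It is preserved by
  products and by the loop operation, since both are monotone for
  inclusion. If $\rho\supseteq[\tau]$, then
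  $\overleftarrow{\rho}\supseteq[1]$ by the claim, so it is also
  preserved by back-flow.

  Finally, let $\ell\le\ell'\in\Sigma$ and $\rho\in\mathcal M$. We
  have shown that $(\ell',\ell'')\in\rho$ for some $\ell''\in\Sigma$,
  so the forward flow of $\ell$ along $\rho$ is at most~$\ell''$.
  Every set-partition with one point lies below every member of
  $\Sigma$, because the latter partition the whole of~$R$. Hence each
  member of $\mathrm{St}(S)$ lies below a member of $\Sigma$, and is
  therefore a cross-section.
\end{proof}

The members of $\Sigma$ are invariant under the involution, so the
same proof applies if one works only with invariant set-partitions, as
in the Rhodes lattice formulation of flows. Moreover, by
Lemma~\ref{l:identities}, the monoid $S(\Hs_5)$ satisfies every
$\kappa$-identity valid in~$\pv C_1$. No refinement of the bound whose
obstructions are expressed by such identities can detect its
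complexity. By Corollary~\ref{c:horn}, any algorithm for complexity
one must decide whether an arbitrary Horn system has an aperiodic
model. We leave open whether this can be done.

\end{document}
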